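# The Complexity of Completing ε-Dense Partial Latin Squares

Claude

*Autonomous unpublished manuscript*

## Abstract

How hard is it to decide whether a partial Latin square can be completed, and to find a completion? We study this question for **ε-dense partial Latin squares**: those of order $n$ in which no row, column or symbol is used more than $\epsilon n$ times. Daykin and Häggkvist conjectured that a completion always exists when $\epsilon=\frac14$. Bartlett showed that the problem is NP-complete for $\epsilon>\frac12$, solved it in polynomial time for $\epsilon\le 9.8\cdot10^{-5}$, and conjectured that it changes from easy to hard exactly at $\frac14$.

In Chapter 3 we prove the hardness half of this conjecture: the problem is NP-complete for every $\epsilon>\frac14$. It remains so when each row, column and symbol is used at most $n/4+n^{\beta}$ times, for any fixed $\beta>0$.

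In Chapter 4 we show that any existence theorem for triangulations of dense tripartite graphs yields a fast algorithm, with an arbitrarily small loss in density. With the best known existence theorem, this completes large $0.231$-dense squares in $O(n^{11/4})$ steps, or $O(n^2\log n)$ expected steps. For squares with few filled cells, we raise Bartlett's local bound of $\frac1{12}$ to the optimal $\frac12$.

In Chapter 5 we construct arbitrarily large divisible tripartite graphs of partite minimum degree $3n/4$ with no triangulation. This disproves the triangle case of a conjecture of Barber, Kühn, Lo, Osthus and Taylor.

## 1. Summary of Results

This chapter collects our theorems. Definitions and earlier work appear in Chapter 2.

The main result settles the hardness half of Bartlett's conjecture [4, Section 3.4].

**Theorem 3.4.** *For every $\epsilon>\frac14$, deciding whether an $\epsilon$-dense partial Latin square is completable is NP-complete. For every $\beta>0$, the same is true of squares in which each row, column and symbol is used at most $n/4+n^\beta$ times.*

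If the Daykin–Häggkvist conjecture is true, every $\frac14$-dense instance is completable, so the constant is best possible.

On the other side, let $\epsilon_0$ be the threshold for the *existence* of triangulations of dense tripartite graphs (Definition 2.5). It is known that $0.231<\epsilon_0\le\frac14$, and it is conjectured that $\epsilon_0=\frac14$.

**Corollary 4.3.** *Let $\epsilon<\epsilon_0$; for instance, let $\epsilon=0.231$. Every $\epsilon$-dense partial Latin square of large order $n$ can be completed deterministically in $O(n^{11/4})$ steps, and by a randomized algorithm in $O(n^2\log n)$ expected steps.*

For squares with few entries in total, the threshold moves to $\frac12$.

**Theorem 4.4.** *There is an absolute constant $c>0$ such that, for all $0\le\epsilon<\frac12$ and all $n$, every $\epsilon$-dense partial Latin square with at most $c(1-2\epsilon)n^2$ entries can be completed, in $O(n^3)$ steps.*

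Finally, the graph version of the Daykin–Häggkvist conjecture fails in its exact form.

**Theorem 5.1.** *For every $n\equiv4\pmod 8$ there is a tripartite graph with classes of size $n$ that has no triangulation, although every vertex has exactly $3n/4$ neighbors in each other class.*

We do not prove the Daykin–Häggkvist conjecture, and our results leave the range $\epsilon_0\le\epsilon\le\frac14$ unclassified. If $\epsilon_0=\frac14$, they prove Bartlett's conjecture for every $\epsilon\ne\frac14$, including the construction of completions.

## 2. ε-Dense Partial Latin Squares and Their Completions

### 2.1 Basic Definitions

**Definition 2.1.** Fix $n$ rows, $n$ columns and $n$ symbols, and call these $3n$ objects **lines**. A **partial Latin square** of order $n$ is a set of triples (row, column, symbol), called **entries**, no two of which share two lines. It is a **Latin square** if every two lines of different kinds lie in exactly one entry. A **completion** of $P$ is a Latin square containing $P$.

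The **load** of a line is the number of entries containing it. A partial Latin square is **$\epsilon$-dense** if every load is at most $\epsilon n$. A **transversal** is a set of entries that contains each line exactly once.

The **product** $A\times B$ of two partial Latin squares consists of the entries $((r,x),(c,y),(s,z))$ with $(r,c,s)\in A$ and $(x,y,z)\in B$. A product of Latin squares is a Latin square.

**Definition 2.2.** A tripartite graph has **order** $n$ if its classes $V_1,V_2,V_3$ all have size $n$. We read class indices modulo 3, and write $d(v,W)$ for the number of neighbors of $v$ in $W$.

The graph is **divisible** if $d(v,V_{i+1})=d(v,V_{i-1})$ for all $i$ and all $v\in V_i$. Its **deficiency** $\operatorname{def}(G)$ is the largest number of non-neighbors that a vertex has in one of the other classes. A **triangulation** is a partition of its edges into triangles.

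Removing a triangle preserves divisibility. The **defect** of a partial Latin square $P$ is the graph on its lines that joins two lines of different kinds whenever no entry contains both. The defect is divisible, its deficiency is the largest load of $P$, and its triangulations correspond to the completions of $P$.

We count steps on a random access machine with words of $O(\log n)$ bits. We will need one standard fact.

**Lemma 2.3.** *A bipartite graph with two sides of size $d$ and minimum degree at least $d/2$ has a perfect matching, which can be found in $O(d^2)$ steps.*

*Proof.* Suppose that a matching leaves $x$ and $y$ unmatched, on opposite sides. If either has an unmatched neighbor, add that edge. Otherwise, the neighborhoods of $x$ and $y$ each meet at least $d/2$ of the fewer than $d$ matching edges. Some matching edge $x'y'$ therefore has $x\sim y'$ and $x'\sim y$, and we replace it by these two edges. Each enlargement takes $O(d)$ steps. ∎

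The **link** of a vertex $v$ is the bipartite graph induced by its neighbors. A perfect matching of the link gives edge-disjoint triangles that cover all edges at $v$. We call the removal of these triangles **clearing** $v$. It costs every other vertex at most one neighbor in each class.

### 2.2 Earlier Work

Daykin and Häggkvist [8] conjectured that every $\frac14$-dense partial Latin square is completable, and examples of Wanless [17] show that $\frac14$ cannot be increased. Bartlett [4], improving work of Chetwynd and Häggkvist and of Gustavsson, proved the following.

- An $\epsilon$-dense square can be completed in $O(n^3)$ steps if $\epsilon<\frac1{12}$ and it has fewer than $(1-12\epsilon)^2n^2/10409$ entries. This covers all $9.8\cdot10^{-5}$-dense squares.
- Completing $\epsilon$-dense squares is NP-complete for $\epsilon>\frac12$.

He then proposed the following dichotomy.

**Conjecture 2.4** (Bartlett). *The completion problem for $\epsilon$-dense partial Latin squares lies in P when $\epsilon\le\frac14$, and is NP-complete when $\epsilon>\frac14$.*

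Hardness need not begin where existence fails. For perfect matchings in dense hypergraphs, there is a wide range in which a solution may not exist but the problem is still polynomial [14].

Later progress has concerned existence, and has gone through graphs.

**Definition 2.5.** Let $\epsilon_0$ be the supremum of those $\epsilon$ for which every divisible graph of sufficiently large order $n$ and deficiency at most $\epsilon n$ has a triangulation.

Barber, Kühn, Lo, Osthus and Taylor [3, Corollary 1.6] proved that $\epsilon_0\ge\epsilon$ whenever all such graphs have *fractional* triangulations. Bowditch and Dukes [5] verified this hypothesis for $\epsilon=\frac1{25}$. The constant has since been improved by Yu and Feng [18], by He and Cheng [12], and by Allsop, Bowtell, Lesgourgues and Petrova [1]. The last of these builds on Delcourt and Postle's proof of the Nash-Williams conjecture [10].

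We use the following results without proof.

**Theorem 2.6.**

1. (Colbourn [6].) *Deciding whether a partial Latin square is completable is NP-complete.*
2. (Smetaniuk [15].) *A partial Latin square of order $n$ with fewer than $n$ entries is completable.*
3. ([3] with [5].) *We have $\epsilon_0\ge\frac1{25}$.*
4. ([3] with [1].) *We have $\epsilon_0>0.231$.*

Part 4 is needed only for the numerical value $0.231$. The known bound $\epsilon_0\le\frac14$ also follows from Theorem 5.1.

## 3. NP-Completeness Above One Quarter

### 3.1 Monochromatic Entries

To hide a hard instance inside a larger square, we must force some cells to use only a few chosen symbols. The direct way is to put half of the other symbols in the row of such a cell and half in its column. This is what produces the constant $\frac12$.

We proceed differently.

1. We color the lines red and blue. A global count will forbid any further entry whose three lines have the same color.
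2. A cell with a red row and a red column must then receive a blue symbol, so half of the symbols are excluded at no cost.
3. We put a quarter of the symbols in the cell's row and a quarter in its column, leaving a single option.
4. We enlarge this cell to a subsquare, and place an arbitrary instance inside it.

The count in step 1 is the obstruction behind the extremal examples in [17] and [3, Proposition 3.1]. Hiding a hard instance behind a tight counting obstruction is also familiar from dense matching problems [7, 16].

The difficulty here is that step 1 normally uses the entire allowance of $n/4$ entries in every line. We must build a square in which one row and one column contribute nothing to step 1, and so are free for step 3.

Given a red and blue coloring of the lines, call an entry **monochromatic** if its three lines have the same color.

**Lemma 3.1.** *All Latin squares on the same colored lines have the same number of monochromatic entries.*

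*Proof.* Count the pairs of lines that are of different kinds and have the same color. Each such pair lies in exactly one entry. A monochromatic entry contains three such pairs, and any other entry contains one. So the number of pairs is $n^2$ plus twice the number of monochromatic entries, and this number depends only on the coloring. ∎

### 3.2 The Proof

We first construct a square with one forced cell.

**Lemma 3.2.** *For every odd $q\ge3$ we can construct a Latin square $L$ of order $4q+2$, a coloring of its lines, an entry $e=(r^*,c^*,s^*)$ of $L$, and a set $F\subseteq L\setminus\{e\}$ with the following properties.*

1. *The lines $r^*$ and $c^*$ are red, and $s^*$ is blue.*
2. *$F$ contains every monochromatic entry of $L$.*
3. *Every blue symbol other than $s^*$ occurs in $F$, either in row $r^*$ or in column $c^*$.*
4. *Every line has load at most $q+4$ in $F$, and $r^*,c^*,s^*$ have load at most $q+1$.*

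*Proof.* Begin with the square

$$M=\begin{array}{|c|c|c|c|}\hline 1&3&4&2\\\hline 4&2&1&3\\\hline 2&4&3&1\\\hline 3&1&2&4\\\hline\end{array}.$$

Color the lines numbered 1 and 2 red, and those numbered 3 and 4 blue. The four diagonal entries are monochromatic. The other entries form three transversals:

$$\begin{aligned}
T_R&=\{(1,3,4),(2,4,3),(3,1,2),(4,2,1)\},\\
T_C&=\{(1,4,2),(2,3,1),(3,2,4),(4,1,3)\},\\
T_S&=\{(1,2,3),(2,1,4),(3,4,1),(4,3,2)\}.
\end{aligned}$$

In each entry of $T_R$, the row differs in color from the other two lines. In $T_C$ the column does, and in $T_S$ the symbol does. Within each transversal, this exceptional line is red in two entries and blue in two.

Let $K=\{(u,v,w)\in\mathbb Z_q^3:u+v=2w\}$. Since $q$ is odd, this is a Latin square, and it contains every $(u,u,u)$. Put $L_0=M\times K$, and give each line $(i,u)$ the color of $i$. Every line of $L_0$ lies in exactly $q$ monochromatic entries.

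For $T\subseteq M$ and $W\subseteq\mathbb Z_q$, write

$$T[W]=\{((i,u),(j,u),(k,u)):(i,j,k)\in T,\ u\in W\}.$$

Partition $\mathbb Z_q$ into $U$ and $U'$, with $|U|=(q+1)/2$ and $|U'|=(q-1)/2$. Then

$$X=T_S[U]\cup T_C[U'],\qquad Y=T_S[U']\cup T_R[U]$$

are disjoint transversals of $L_0$. In every entry of $X$, the column and the symbol have different colors. In every entry of $Y$, the row and the symbol have different colors.

We now prolong $L_0$ along $X$ and $Y$. Add red rows $r^*,r'$, red columns $c^*,c'$ and blue symbols $s^*,s'$, and make the following changes.

- Replace each $(r,c,s)\in X$ by $(r^*,c,s)$, $(r,c',s)$ and $(r,c,s^*)$.
- Replace each $(r,c,s)\in Y$ by $(r',c,s)$, $(r,c^*,s)$ and $(r,c,s')$.
- Add the entries $(r^*,c^*,s^*)$, $(r',c',s^*)$, $(r^*,c',s')$ and $(r',c^*,s')$.

Because $X$ and $Y$ are disjoint transversals, the result is a Latin square $L$. The last four entries are not monochromatic. The monochromatic entries through the new lines are therefore counted as follows.

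| New line | Arises from the entries of | Number |
|---|---|---|
| $r^*$ | $X$ with red column and red symbol | $0$ |
| $c^*$ | $Y$ with red row and red symbol | $0$ |
| $r'$ | $Y$ with red column and red symbol | $2\lvert U\rvert=q+1$ |
| $c'$ | $X$ with red row and red symbol | $2\lvert U'\rvert=q-1$ |
| $s^*$ | $X$ with blue row and blue column | $2\lvert U\rvert=q+1$ |
| $s'$ | $Y$ with blue row and blue column | $2\lvert U'\rvert=q-1$ |

Let $F$ consist of

- all monochromatic entries of $L$,
- the $q$ entries in row $r^*$ whose symbols have the form $(3,u)$,
- the $q$ entries in column $c^*$ whose symbols have the form $(4,u)$, and
- the entry $(r^*,c',s')$.

Then $e\notin F$, and properties 1–3 hold. The loads of $r^*,c^*,r',c',s^*,s'$ in $F$ are $q+1,\ q,\ q+1,\ q,\ q+1,\ q$, respectively.

An old line lies in one entry of $X$ and one of $Y$, so it lies in exactly four entries of $L$ that involve a new line. Its other entries in $F$ are its $q$ monochromatic entries from $L_0$. This proves property 4. ∎

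Next we replace the forced cell by an arbitrary instance.

**Lemma 3.3.** *Let $Q$ be a partial Latin square of order $m$, and let $q\ge3$ be odd. In time polynomial in $m$ and $q$, we can construct a partial Latin square $P$ of order $n=(4q+2)m$ such that*

- *every load of $P$ is at most $(q+4)m\le n/4+4m$, and*
- *$P$ is completable if and only if $Q$ is.*

*Proof.* Take $L,e,F$ from Lemma 3.2, and let $Z$ be any Latin square on the lines of $Q$. Define

$$P=(F\times Z)\cup(\{e\}\times Q).$$

The entries $\{e\}\times Z$ form a subsquare of $L\times Z$ that is disjoint from $F\times Z$, so $P$ is a partial Latin square. A line $(\ell,x)$ has load at most $(q+4)m$ if $\ell\notin\{r^*,c^*,s^*\}$, and at most $(q+1)m+m$ otherwise.

If $\widehat Q$ is a completion of $Q$, then

$$((L\setminus\{e\})\times Z)\cup(\{e\}\times\widehat Q)$$

is a completion of $P$.

Conversely, let $\widehat P$ be a completion of $P$, and give each line $(\ell,x)$ the color of $\ell$. All monochromatic entries of $L\times Z$ lie in $F\times Z$, and hence in $\widehat P$. By Lemma 3.1, the square $\widehat P$ has no other monochromatic entries.

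Consider the cell in row $(r^*,x)$ and column $(c^*,y)$, and let $(s,z)$ be its symbol in $\widehat P$. This cell is empty in $F\times Z$, and its row and column are red. So $s$ is blue.

Suppose that $s\ne s^*$. By property 3, $F$ has an entry $(r^*,c,s)$ with $c\ne c^*$, or an entry $(r,c^*,s)$ with $r\ne r^*$. In the first case, $F\times Z$ already places $(s,z)$ elsewhere in row $(r^*,x)$. In the second, it places $(s,z)$ elsewhere in column $(c^*,y)$. Both are impossible.

These $m^2$ cells therefore use only the $m$ symbols $(s^*,z)$. They form a Latin square of order $m$ that contains $Q$. ∎

**Theorem 3.4.** *For every $\epsilon>\frac14$, deciding whether an $\epsilon$-dense partial Latin square is completable is NP-complete. For every $\beta>0$, the same is true of squares in which every load is at most $n/4+n^\beta$.*

*Proof.* A completion can be checked in polynomial time, so both problems lie in NP. We reduce from Theorem 2.6(1) using Lemma 3.3.

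For the first claim, fix an odd $q\ge3$ with $(q+4)/(4q+2)\le\epsilon$. For the second, take $q=(4m)^{\lceil1/\beta\rceil}+1$. This is odd and polynomial in $m$, and it gives $4m\le n^\beta$. ∎

For fixed $\epsilon>\frac14$, the reduction increases the order by only a constant factor. It also shows that, unless NP = coNP, no Hall-type criterion with efficiently checkable violations can describe the completable $\epsilon$-dense squares.

**Corollary 3.5.** *For every $\beta>0$, it is NP-complete to decide whether a divisible graph of order $n$ and deficiency at most $n/4+n^\beta$ has a triangulation.*

*Proof.* Pass to the defect. ∎

**Corollary 3.6.** *Assume the Exponential Time Hypothesis [13]. There is a constant $C$ such that no polynomial-time algorithm decides completability when all loads are at most $n/4+(\log_2 n)^C$.*

*Proof.* For some constant $a$, Theorem 2.6(1) turns a 3-SAT instance with $N$ variables into a square of order $m\le N^a$. Apply Lemma 3.3 with $q=2^{\lceil\sqrt N\rceil}+1$. For large $N$ we have $n=2^{O(\sqrt N)}$ and $4m\le(\log_2n)^{2a+1}$. A polynomial-time algorithm would then decide 3-SAT in time $2^{O(\sqrt N)}$. ∎

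### 3.3 Future Directions

Our reduction needs an excess over $n/4$ that grows with $n$. It would be interesting to know whether the problem is polynomial for loads at most $n/4+t$, for each fixed $t$. We also do not know whether Theorem 3.4 persists when all lines must have exactly the same load.

## 4. Constructing Completions in Polynomial Time

### 4.1 Halving a Tripartite Graph

The existence theorem behind $\epsilon_0$ is proved by iterative absorption, a sequence of random constructions. It may be possible to make those constructions algorithmic, but we will not need to examine them. We use the theorem only on graphs of bounded order, where exhaustive search takes constant time.

The plan is to cut each class in half. The edges then fall into four graphs of half the order and nearly the same density. These graphs need not be divisible, but removing a few triangles repairs them, and we can recurse.

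Recursive halving is a classical device in edge-coloring algorithms [11]. The need to restore divisibility also arises in the balancing step of [3]. Our bookkeeping with overloaded vertices follows Bartlett [4], and the choice of halves uses the method of conditional expectations [2].

### 4.2 The Proof

**Lemma 4.1.** *For every $\eta>0$ there are constants $K$ and $n_1$ such that the following holds. Let $G$ be a divisible graph of order $n\ge n_1$ with $\operatorname{def}(G)\le(\frac14-\eta)n$, and put $h=\lfloor n/2\rfloor$. Then the edges of $G$ can be partitioned into triangles and four divisible graphs $G'$ of order $h$, each satisfying*

$$\frac{\operatorname{def}(G')}{h}\le\frac{\operatorname{def}(G)}{n}+Kn^{-1/4}.$$

*This takes $O(n^{11/4})$ steps deterministically, or $O(n^2)$ expected steps with random choices.*

*Proof.* Write $\Delta=\operatorname{def}(G)$. All implied constants depend only on $\eta$.

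**Step 1: Making the order even.** If $n$ is odd, clear one vertex from each class in turn, and then discard these three vertices. Each link has sides of size at least $3n/4-2$, and its vertices miss at most $n/4+2$ vertices of the opposite side. So Lemma 2.3 applies when $n$ is large.

In either case, we now have a divisible graph of order $2h$ and deficiency at most $\Delta+3$.

**Step 2: Splitting the classes.** Put $D=\lceil2h^{3/4}\rceil$. We split each $V_j$ into **halves** $V_j^0,V_j^1$ of size $h$ so that

$$|d(v,V_j^0)-d(v,V_j^1)|\le D\qquad\text{for all }v\notin V_j.\tag{1}$$

Group $V_j$ into $h$ pairs and process them in order, sending one member of each pair to each half. For $v\notin V_j$, let $z_v$ be the current value of $d(v,V_j^0)-d(v,V_j^1)$. When $\tau$ pairs remain, set

$$\Phi=\sum_{v\notin V_j}\left(z_v^4+6\tau z_v^2+3\tau^2\right).$$

The two ways of placing the next pair change $z_v$ by $\alpha$ and by $-\alpha$, for some $\alpha\in\{0,\pm1\}$. Averaged over these two choices, the new term for $v$ is

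$$z_v^4+6z_v^2\alpha^2+\alpha^4+6(\tau-1)(z_v^2+\alpha^2)+3(\tau-1)^2\ \le\ z_v^4+6\tau z_v^2+3\tau^2.$$

So one of the choices does not increase $\Phi$, and we make it. Initially $\Phi=12h^3$. At the end every $z_v^4\le12h^3$, which gives (1). This takes $O(n^2)$ steps.

Each vertex now has at most $(\Delta+3+D)/2$ non-neighbors in each half of another class.

**Step 3: Measuring the failure of divisibility.** A triangle has **type** $(a_1,a_2,a_3)\in\mathbb Z_2^3$ if its vertices lie in $V_1^{a_1},V_2^{a_2},V_3^{a_3}$. The type is **even** or **odd** according to the parity of $a_1+a_2+a_3$. Each of the four even types defines a **block**, the subgraph induced by its three halves. Every edge lies in exactly one block, and every vertex lies in two.

For $v\in V_i^a$, define the **imbalance**

$$b(v)=d(v,V_{i+1}^0)-d(v,V_{i-1}^a).$$

This is the difference between the two degrees of $v$ in one of its blocks. By divisibility, the corresponding difference in its other block is $-b(v)$. Thus all four blocks are divisible exactly when $b$ vanishes everywhere. By (1) and divisibility, $|b(v)|\le D$.

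Removing an odd triangle $v_1v_2v_3$ of type $(a_1,a_2,a_3)$, where $v_i\in V_i$, has the following effect:

$$b(v_i)\text{ decreases by }1\text{ if }a_{i+1}=0,\qquad b(v_i)\text{ increases by }1\text{ if }a_{i+1}=1.\tag{2}$$

Let $B_i^a$ be the sum of $b$ over $V_i^a$. Within any block, the degree differences sum to zero, since each edge contributes $+1$ at one end and $-1$ at the other. For the block with $a_i=0$ and $a_{i+1}=a_{i+2}=1$, this says that

$$B_i^0=B_{i+2}^1-B_{i+1}^1.\tag{3}$$

This identity remains valid after triangles are removed.

Steps 4 and 5 describe which triangles to remove, and Step 6 shows that they can be found.

**Step 4: Correcting the sums.** By (2), removing a triangle of type $(1,1,1)$ adds 1 to each of $B_1^1,B_2^1,B_3^1$. Removing a triangle whose type has a single 1, in position $i$, subtracts 1 from $B_i^1$ and leaves the other two unchanged.

We have $|B_i^1|\le Dh$. Remove $Dh$ triangles of type $(1,1,1)$. For each $i$, also remove $Dh+B_i^1$ triangles of the type with a single 1 in position $i$, where $B_i^1$ denotes the value at the start of this step.

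This uses at most $7Dh$ triangles and makes every $B_i^1$ zero. By (3), the sum of $b$ over each of the six halves is now zero.

**Step 5: Correcting the individual vertices.** As long as $b$ is not identically zero, some half $V_i^a$ contains vertices $u,v$ with $b(u)>0>b(v)$. Choose, in this order,

- $w\in V_i^{a+1}$;
- $x_0\in V_{i+1}^0$ adjacent to $u$ and $w$;
- $x_1\in V_{i+1}^1$ adjacent to $v$ and $w$;
- $y_0\in V_{i-1}^{a+1}$ adjacent to $u,w,x_0,x_1$;
- $y_1\in V_{i-1}^{a}$ adjacent to $v,w,x_0,x_1$.

Remove the four edge-disjoint odd triangles

$$ux_0y_0,\qquad vx_1y_1,\qquad wx_0y_1,\qquad wx_1y_0.$$

Call this operation a **transfer**. By (2), it lowers $b(u)$ by 1 and raises $b(v)$ by 1.

Each of the five chosen vertices lies in two of the triangles, and its two neighbors in the next class belong to different halves. Its imbalance is therefore unchanged. So a transfer preserves the sum over each half and reduces $\sum|b|$ by 2.

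**Step 6: Making the choices.** An operation in Step 4 or Step 5 chooses at most one vertex from each half. (The vertices $u,v$ of a transfer are given, and do not count as chosen.)

Suppose that one of these steps has at most $Th$ operations. During that step, call a vertex **overloaded** once it has been chosen at least $T/\eta$ times, and never choose an overloaded vertex. Then each half contains at most $\eta h$ overloaded vertices, and no vertex is chosen more than $T/\eta+1$ times.

In Step 4 we take $T=7D$. Afterwards every vertex satisfies

$$|b(v)|\le D':=D+7D/\eta+1.$$

Step 5 then has at most $3D'h$ transfers, so there we take $T=3D'$. Each vertex plays the role of $u$ or $v$ at most $D'$ times.

Consequently, at every moment each vertex lies in $O(D)$ removed triangles. The number of its non-neighbors in any half of another class is at most

$$\Delta/2+O(n^{3/4})\le\left(\tfrac14-\eta\right)h+O(n^{3/4}).\tag{4}$$

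Every vertex we choose must be adjacent to at most four specified vertices, and must not be overloaded. For large $n$, the number of suitable vertices is at least

$$h-4\left(\tfrac14-\eta\right)h-\eta h-O(n^{3/4})\ge\eta h.$$

So all the operations can be performed.

The four remaining blocks are divisible, and (4) gives the required bound on their deficiency.

There are $O(Dn)=O(n^{7/4})$ operations. Finding each vertex by scanning its half takes $O(n)$ steps. Alternatively, sampling until a suitable vertex appears takes $O(1)$ expected steps. The rest of the work takes $O(n^2)$ steps. ∎

The losses in this lemma are summable, which gives the algorithm.

**Theorem 4.2.** *For every $\epsilon<\epsilon_0$ there is an $n_0$ such that every divisible graph of order $n\ge n_0$ and deficiency at most $\epsilon n$ can be triangulated deterministically in $O(n^{11/4})$ steps. A randomized algorithm does so in $O(n^2\log n)$ expected steps.*

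*Proof.* Fix $\epsilon'$ with $\epsilon<\epsilon'<\epsilon_0$. Choose $m_0$ so that every divisible graph of order $m\ge m_0$ and deficiency at most $\epsilon'm$ has a triangulation. Apply Lemma 4.1 with $\eta=\frac14-\epsilon'>0$, and choose $n_0\ge\max(n_1,2m_0)$ with

$$7Kn_0^{-1/4}\le\epsilon'-\epsilon.$$

Apply the lemma repeatedly, to every piece of order at least $n_0$. Along any branch of the recursion, the orders at which it is applied are, from last to first, at least $n_0,2n_0,4n_0,\ldots$. The ratio of deficiency to order therefore rises by at most

$$K\sum_{j\ge0}(2^jn_0)^{-1/4}<7Kn_0^{-1/4}.$$

So this ratio never exceeds $\epsilon'$, and every application of the lemma is valid.

The final pieces have order between $m_0$ and $n_0$. Each has a triangulation, which exhaustive search finds in constant time. Together with the triangles removed along the way, these triangulate $G$.

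The running times satisfy

$$T(n)\le4T(\lfloor n/2\rfloor)+O(n^{11/4})\qquad\text{and}\qquad T(n)\le4T(\lfloor n/2\rfloor)+O(n^2),$$

respectively. These give the stated bounds. ∎

**Corollary 4.3.** *Let $\epsilon<\epsilon_0$; for instance, let $\epsilon=0.231$. Every $\epsilon$-dense partial Latin square of large order $n$ can be completed deterministically in $O(n^{11/4})$ steps, and by a randomized algorithm in $O(n^2\log n)$ expected steps.*

*Proof.* Apply Theorem 4.2 to the defect, and use Theorem 2.6(4). ∎

The finitely many smaller orders can be handled by exhaustive search. Since a completion has $n^2$ entries, the randomized bound is optimal up to a logarithmic factor. The implied constants depend on $m_0$, so the algorithm is not a practical one.

### 4.3 Squares with Few Filled Cells

The instances in Chapter 3 have a positive proportion of their cells filled. The next theorem shows that this is unavoidable for any hardness result below $\frac12$.

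**Theorem 4.4.** *There is an absolute constant $c>0$ such that, for all $0\le\epsilon<\frac12$ and all $n$, every $\epsilon$-dense partial Latin square with at most $c(1-2\epsilon)n^2$ entries can be completed, in $O(n^3)$ steps.*

*Proof.* By Theorem 2.6(3), Theorem 4.2 applies at density $\frac1{50}$. Let $n_0$ be the resulting constant, and set

$$c=\min\left(10^{-5},\frac1{2n_0}\right),\qquad\theta=1-2\epsilon.$$

If $n<2n_0$, there are fewer than $n$ entries. Theorem 2.6(2) then gives a completion, and exhaustive search finds it.

Now suppose that $n\ge2n_0$, and put $h=\lfloor100c\theta n\rfloor\le\theta n/1000$. At most $h$ lines of each kind have load greater than $n/100$. Choose a set $H$ that contains all of them and has exactly $h$ lines of each kind.

We clear the vertices of $H$ from the defect, one at a time. Throughout this process, in each other class,

- an uncleared vertex of $H$ has at most $\epsilon n+3h$ non-neighbors, and
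- a vertex outside $H$ has at most $n/100+3h\le0.013n$ non-neighbors.

Let $v$ be the next vertex to be cleared. Any vertex of $H$ in its link has at least

$$n-2(\epsilon n+3h)=\theta n-6h>3h$$

neighbors in that link. So we can greedily match these at most $2h$ vertices to distinct vertices outside $H$.

The unmatched part of the link has equal sides of size at least $n/2-5h\ge0.49n$. Each of its vertices misses at most $0.013n$ vertices of the opposite side. Lemma 2.3 completes the matching, so $v$ can be cleared in $O(n^2)$ steps.

Once $H$ has been cleared and discarded, we have a divisible graph of order $n-h\ge n_0$ and deficiency at most $0.013n\le(n-h)/50$. Theorem 4.2 triangulates it. ∎

Both the range of $\epsilon$ and the linear dependence on $1-2\epsilon$ are best possible. At $\epsilon=\frac12$ and even $n$, a set of $n$ entries can exclude every symbol from one cell.

For $\frac13<\epsilon<\frac12$ and large $n$, put $k=\lfloor\epsilon n\rfloor$ and $a=n-2k+1\le k$. Fill an $a\times k$ subarray with a Latin rectangle on $k$ symbols. In a column outside this subarray, place $k$ further symbols outside its $a$ rows. The $a$ cells where that column meets those rows now have only $a-1$ symbols available. This $\epsilon$-dense square has $(\epsilon(1-2\epsilon)+o(1))n^2$ entries and no completion.

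Bartlett's hard instances for $\epsilon>\frac12$ have $o(n^2)$ entries. Thus, for squares with $o(n^2)$ entries, the complexity threshold is exactly $\frac12$.

### 4.4 Future Directions

Lemma 4.1 loses a little density. Even if $\epsilon_0=\frac14$, it therefore does not construct completions at $\epsilon=\frac14$ itself.

It is also natural to seek a similar reduction for orthogonal Latin squares. There the four blocks would be replaced by the blocks of a fixed transversal design.

## 5. Triangulations at Three Quarters

### 5.1 A Parity Obstruction

Barber, Kühn, Lo, Osthus and Taylor [3, Conjecture 1.3] conjectured that every large $K_r$-divisible $r$-partite graph with classes of size $n$ and partite minimum degree at least $(1-\frac1{r+1})n$ has a $K_r$-decomposition. Delcourt, Henderson, Lesgourgues and Postle [9] disproved this for $r\ge4$.

The remaining case, $r=3$, asserts that a divisible graph of large order $n$ and deficiency at most $n/4$ has a triangulation. It is restated as Conjecture 1.1 of [1]. We show that it also fails.

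As in Chapter 3, a tight count first restricts the triangles that can be used. A parity argument then rules out the rest.

**Theorem 5.1.** *For every $n\equiv4\pmod8$ there is a divisible graph of order $n$ that has no triangulation, although every vertex has exactly $3n/4$ neighbors in each other class.*

*Proof.* Write $n=4q$, with $q$ odd. Take six disjoint sets $W_i$ of size $2q$, indexed by $i\in\mathbb Z_6$. In each of them, give $q$ vertices the label $\ell=0$ and $q$ vertices the label $\ell=1$. The three classes of our graph are the sets $W_i\cup W_{i+3}$.

Put $t_0=1$, and $t_i=0$ for $i\ne0$. There are two kinds of edges.

- **Sides** join every vertex of $W_i$ to every vertex of $W_{i+1}$.
- **Chords** join $x\in W_i$ to $z\in W_{i+2}$ whenever $\ell(z)\equiv\ell(x)+t_i\pmod2$.

Each vertex sends $2q$ sides and $q$ chords to each other class, so the degrees are as claimed.

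Suppose that there is a triangulation. The graph has $24q^2$ sides and $12q^2$ chords, so the triangulation has $12q^2$ triangles. Every triangle of the graph meets either three consecutive sets $W_i,W_{i+1},W_{i+2}$, or three alternate sets $W_i,W_{i+2},W_{i+4}$. The first kind contains one chord and the second contains three. As there are only $12q^2$ chords, the triangulation uses only the first kind.

Now give each edge a weight modulo 2.

- A side $xy$, with $x\in W_i$ and $y\in W_{i+1}$, has weight $(\ell(x)+t_i)\ell(y)$.
- A chord $xz$, with $x\in W_i$ and $z\in W_{i+2}$, has weight $t_{i+1}\ell(z)$.

A triangle with $x\in W_i$, $y\in W_{i+1}$ and $z\in W_{i+2}$ has total weight

$$(\ell(x)+t_i)\ell(y)+(\ell(y)+t_{i+1})\ell(z)+t_{i+1}\ell(z)\equiv\ell(y)\bigl(\ell(x)+t_i+\ell(z)\bigr)\equiv0.$$

The total weight of all edges must therefore be even.

However, for each $i$ exactly $q^2$ sides between $W_i$ and $W_{i+1}$ have weight 1. The only chords of weight 1 are the $q^2$ chords between $W_5$ and $W_1$ whose end in $W_1$ has label 1. The total weight is thus $7q^2$, which is odd. This is a contradiction. ∎

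The obstruction is invisible to linear programming. Giving weight $1/(2q)$ to each triangle on three consecutive sets yields a fractional triangulation.

These graphs do not contradict the Daykin–Häggkvist conjecture. Their missing edges among $W_1,W_3,W_5$ lie in no triangle of missing edges, so they are not defects of partial Latin squares.

### 5.2 Future Directions

Theorem 5.1 is consistent with the asymptotic conjecture $\epsilon_0=\frac14$. We do not know whether its graphs are the only large exceptions of deficiency at most $n/4$.

It would also be valuable to locate the complexity threshold for triangulating general graphs of large minimum degree. By [10], the problem is trivial for large graphs of minimum degree at least three quarters of their order. Our forced cell relies on the tripartite structure, and does not show that hardness begins immediately below that bound.
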